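\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cF}{\mathscr F}
\newcommand{\cL}{\mathscr L}
\newcommand{\cU}{\mathscr U}
\newcommand{\cR}{\mathscr R}
\newcommand{\cO}{\mathscr O}
\newcommand{\fX}{\mathfrak X}
\newcommand{\Far}{\mathscr F_{\mathrm{ar}}}
\newcommand{\Ga}{\mathrm{Gal}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Res}{\mathrm{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}[thm]{Remark}

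\begin{document}

\title[Independence of lengths of closed geodesics]{On the algebraic independence of the lengths of closed geodesics in irreducible locally symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{S:I}

This paper continues the work of Prasad and Rapinchuk \cite{PR1}, \cite{PR2} on the lengths of closed geodesics in locally symmetric spaces, which was preceded by the results of \cite{Re} and \cite{CHLR} on arithmetic hyperbolic 2- and 3-manifolds. For a Riemannian manifold $M$, let $L(M)$ be the set of lengths of its closed geodesics, and let $\cF(M)\subset\R$ be the field that they generate. Two manifolds $M_1,M_2$ are \emph{length-similar} if $\Q\cdot L(M_2)=\kappa\cdot\Q\cdot L(M_1)$ for some $\kappa>0$, and \emph{length-commensurable} if one can take $\kappa=1$. Put $\cF_i=\cF(M_i)$. The following two conditions were introduced in \cite{PR2}:
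\begin{itemize}
\item[$(T_i)$] the transcendence degree of $\cF_1\cF_2$ over $\cF_{3-i}$ is infinite;
\item[$(N_i)$] there is no finite set $A\subset\R$ with $L(M_i)\subset A\cdot\Q\cdot L(M_{3-i})$.
\end{itemize}
The first implies the second, and the second excludes length-similarity.

Assuming Schanuel's conjecture, the main results of \cite{PR2} establish an alternative: two arithmetically defined quotients of absolutely simple real groups are either length-similar or satisfy $(T_i)$ for some $i$. For the types $A_n$, $D_{2n+1}$ $(n>1)$ and $E_6$ this requires the field of definition to be different from $\Q$, except for certain forms of type $A_n$. That restriction leaves out, for instance, the noncompact hyperbolic manifolds of dimension $9,13,17,\dots$, while absolute simplicity leaves out hyperbolic 3-manifolds and Hilbert modular varieties. We will consider two questions:
\begin{itemize}
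\item[(1)] \emph{For which irreducible locally symmetric spaces of finite volume is the alternative valid?}
\item[(2)] \emph{When can one tell which of $(T_1)$, $(T_2)$ holds?}
\end{itemize}
It turns out that the alternative is valid as soon as one of the two spaces is arithmetic, in particular as soon as one of them has rank $>1$, and that it fails for nonarithmetic surfaces.

We now fix the setting. Let $\mathbf G$ be a connected semi-simple adjoint $\R$-group without anisotropic factors, and let $\fX$ be the symmetric space of $\mathbf G(\R)$, with the metric given by the Killing form. By a \emph{space} we always mean a quotient $M=\fX/\Gamma$, where $\Gamma\subset\mathbf G(\R)$ is a torsion-free irreducible lattice. It is \emph{arithmetic} if there are a number field $K$ and an absolutely simple adjoint $K$-group $G$ such that $H=\Res_{K/\Q}(G)$ is over $\R$ the product of $\mathbf G$ and an anisotropic group, and $\Gamma$ is commensurable with the image of $H(\Z)$. For an arithmetic space $M_i$ we denote these data by $K_i,G_i,H_i$.

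\begin{defn}\label{D:allied}
Let $G_1,G_2$ be absolutely simple adjoint groups over a number field $K$.

(a) They have \emph{the same local indices} if there is a $\overline K$-isomorphism $\varphi\colon G_1\to G_2$ such that $\varphi^{-1}\circ\sigma(\varphi)$ is inner for all $\sigma\in\Ga(\overline K/K)$, and the induced isomorphism of Dynkin diagrams identifies the Tits indices of $G_1$ and $G_2$ over every completion $K_v$.

(b) They are \emph{twins} (cf.\ \cite{GR}) if their types are $B_n$ and $C_n$ with $n\geqslant3$, and over each $K_v$ they are both split or both anisotropic.

(c) Two pairs $(K_1,G_1)$, $(K_2,G_2)$, and the corresponding spaces, are \emph{allied} if (a) or (b) holds after some identification of $K_1$ with $K_2$.
\end{defn}

The statements marked (S) below are \emph{conditional on Schanuel's conjecture}, and all the others are unconditional. We have not removed the conjecture from the former. A single instance of $(T_i)$ for arithmetic spaces would produce infinitely many algebraically independent logarithms of algebraic numbers, and not even two are known to exist (cf.\ \cite{Wa}).

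\begin{mainthm}\label{T:1}
Let $M_1$ and $M_2$ be spaces, at least one of which is arithmetic.

\noindent{\rm(1) (S)} Unless both are arithmetic and they are allied, conditions $(T_i)$ and $(N_i)$ hold for at least one $i\in\{1,2\}$.

\noindent{\rm(2)} Suppose that they are allied. If $G_1$ and $G_2$ have the same local indices, then $\Q\cdot L(M_1)=\Q\cdot L(M_2)$, and the spaces are commensurable if the type is not $A_n$, $D_{2n+1}$ $(n>1)$ or $E_6$. If $G_1$ and $G_2$ are twins of types $B_n$ and $C_n$ respectively, then
$$\Q\cdot L(M_2)=\sqrt{\tfrac{2n+2}{2n-1}}\cdot\Q\cdot L(M_1).$$
\end{mainthm}

This contains Theorems 2--4 of \cite{PR2}. Part (1) is a consequence of the next two theorems.

\begin{mainthm}[S]\label{T:2}
Let $M_1,\dots,M_r$ be arithmetic spaces, no two of which are allied. Then for some $i$ the compositum $\cF_1\cdots\cF_r$ has infinite transcendence degree over the compositum of the $\cF_j$ with $j\neq i$.
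\end{mainthm}

\begin{mainthm}[S]\label{T:3}
Let $\Far$ be the compositum of the fields $\cF(M')$ for \emph{all} arithmetic spaces $M'$. If a space $M$ is not arithmetic, then $\Far\,\cF(M)$ has infinite transcendence degree over $\Far$.
\end{mainthm}

(Theorem \ref{T:3} should be compared with \cite[Theorem 7]{PR1}, by which a lattice weakly commensurable to an arithmetic lattice is arithmetic.) The remaining hypothesis of Theorem \ref{T:1} cannot be dropped.

\begin{mainthm}\label{T:4}
There is an infinite sequence of nonarithmetic hyperbolic four-punctured spheres $M_1,M_2,\dots$ such that the fields $\cF(M_j)$ all coincide, but no two of the $M_j$ are length-similar.
\end{mainthm}

Concerning question (2), we have the following.

\begin{mainthm}[S]\label{T:5}
Let $M_1,M_2$ be arithmetic spaces. If $\rk_\Q\,H_1>\rk_\Q\,H_2$ or $\rk_\R\,H_1>\rk_\R\,H_2$, then $(T_1)$ and $(N_1)$ hold. In particular, they hold whenever $M_1$ is noncompact and $M_2$ is compact.
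\end{mainthm}

The last assertion was proved in \cite[Theorem 5]{PR2} for absolutely simple groups with Weyl groups of equal order. Whether the latter assumption is needed was left open at the end of \S5 there, together with a question about tori, which we answer in Remark \ref{R:question}. In rank one, condition $(N_i)$ can be obtained without any conjecture.

\begin{mainthm}\label{T:6}
Two arithmetic spaces of rank one are either length-commensurable or satisfy $(N_i)$ for at least one $i\in\{1,2\}$.
\end{mainthm}

For real hyperbolic manifolds, Theorem \ref{T:1} takes the following form.

\begin{maincor}[S]\label{C:1}
Let $M_1,M_2$ be real hyperbolic manifolds of finite volume and of dimensions $d_1,d_2\geqslant2$, at least one of which is arithmetic. If neither $(T_1)$ nor $(T_2)$ holds, then $d_1=d_2$ and the manifolds are length-commensurable. If moreover $d_1\not\equiv1\pmod4$, they are commensurable.
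\end{maincor}

The algebraic result behind Theorem \ref{T:1}(2) is Theorem \ref{T:tori}: \emph{groups with the same local indices have the same maximal tori}. The corresponding result in \cite[\S6]{PR2} assumes that the groups are anisotropic at some place, which forces the local-global principle for embeddings of tori. In general this principle fails; its obstruction is studied in \cite{Lee} and \cite{BLP}. We show that the obstruction always vanishes when a torus is moved between two groups with the same local indices.

In \S\S\ref{S:Gen}--\ref{S:AG} we compare generic tori, following the method of \cite{PR1} and \cite{PR2}. We work over $\Q$ throughout and record only the Galois representations afforded by the tori, which lets us treat all irreducible lattices at once. Theorem \ref{T:tori} is proved in \S\ref{S:ADE}, and the geometric results on arithmetic spaces in \S\ref{S:F}. Theorems \ref{T:3} and \ref{T:4} are proved in \S\S\ref{S:NA} and \ref{S:Sph}.

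\medskip

\noindent{\bf Notations.} We regard $\Qb$ as a subfield of $\C$ and write $\Ga_E=\Ga(\Qb/E)$. For a torus $T$, the character group is $X(T)$, and $X(T)_\Q=X(T)\otimes\Q$. If $T$ is a maximal torus of $H$, then $\Phi(H,T)$ and $W(H,T)$ are the root system and the Weyl group, and $w(H)$ is the order of the latter. A $\Q$-torus $T$ is \emph{irreducible} if the $\Ga_\Q$-module $X(T)_\Q$ is. Results of \cite{PR2} are numbered as in the arXiv version.

\section{Existence of generic tori}\label{S:Gen}

This section supplies the tori and the elements used in the rest of the paper. The arguments are adapted from \cite{PR0} and \cite[\S3]{PR1}. Let $H$ be a connected semi-simple $\Q$-group, and let $E/\Q$ be a finite Galois extension over which $H$ splits. For a maximal $\Q$-torus $T$ of $H$, the group $\Ga_E$ acts on $X(T)$ through a subgroup of $W(H,T)$.

\begin{defn}
The torus $T$ is \emph{$E$-generic} if this subgroup is $W(H,T)$.
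\end{defn}

Suppose that $H=\Res_{K/\Q}(G)$ with $G$ absolutely almost simple, so that $T=\Res_{K/\Q}(S)$ for a maximal $K$-torus $S$ of $G$. Then
\begin{equation}\label{E:ind}
X(T)_\Q=\bigoplus_{\iota\colon K\to\Qb}X({}^\iota S)_\Q,
\end{equation}
and $\Ga_\Q$ permutes the summands as it permutes the embeddings $\iota$. If $T$ is $E$-generic, the summands are nontrivial, absolutely irreducible and pairwise nonisomorphic $\Ga_E$-modules. Hence $X(T)_\Q$ is an absolutely irreducible $\Ga_\Q$-module, and $T$ is $\Q$-anisotropic. If $E$ contains the splitting fields of some previously chosen tori, then $T$ is not isogenous to any of them. So by enlarging $E$ repeatedly, each construction below yields \emph{infinitely many} nonisomorphic modules $X(T)_\Q$.

\begin{lemma}\label{L:open}
A relatively compact Zariski-dense subgroup $\Gamma$ of the group of points of a split semi-simple $\Q_p$-group has open closure.
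\end{lemma}

\begin{proof}
The closure is a compact $p$-adic Lie group. Its Lie algebra is stable under $\Ad\Gamma$, hence is an ideal. This ideal projects nontrivially to each simple factor, since the image of the closure in each simple quotient is compact and infinite. So it is the whole Lie algebra.
\end{proof}

\begin{prop}\label{P:gen}
{\rm(i)} For any finite set $V$ of places of $\Q$ there is an $E$-generic maximal $\Q$-torus $T$ of $H$ with $\rk_{\Q_v}T=\rk_{\Q_v}H$ for all $v\in V$.

{\rm(ii)} Let $\Gamma\subset H(\Q)$ be finitely generated and Zariski-dense. Then there are $g\in\Gamma$ and a subgroup $\Delta\subset\Gamma$ of finite index such that every $\gamma\in g\Delta$ is regular semi-simple and the torus $Z_H(\gamma)^\circ$ is $E$-generic.
\end{prop}

\begin{proof}
For a maximal $\Q_v$-torus $T_v$, let $U(T_v)$ be the set of regular semi-simple elements of $H(\Q_v)$ whose connected centralizer is $H(\Q_v)$-conjugate to $T_v$. This set is open, and its closure contains $1$.

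To each conjugacy class of the Weyl group we assign its own prime $p\notin V$ that splits completely in $E$. Then $H$ splits over $\Q_p$. By Lang's theorem and Hensel's lemma, it has a maximal $\Q_p$-torus $T_p$, split by an unramified extension, on which the Frobenius acts by an element of the given class. Suppose that $\gamma\in H(\Q)$ lies in all the $U(T_p)$, and let $T=Z_H(\gamma)^\circ$. The image of $\Ga_E$ meets every conjugacy class of $W(H,T)$, so $T$ is $E$-generic by Jordan's lemma.

For (i) we may assume that $H$ is adjoint, so that it has weak approximation \cite[Theorem 7.8]{PlR}. For $v\in V$ pick $T_v$ containing a maximal $\Q_v$-split torus, and take $\gamma$ in all the $U(T_p)$ and $U(T_v)$.

For (ii) choose the primes so that $\Gamma\subset H(\Z_p)$. A finite-index subgroup of $\Gamma$ has open pro-$p$ closure in each $H(\Q_p)$, by Lemma \ref{L:open}. As the primes are distinct, its closure in $\prod_pH(\Q_p)$ is the product of these groups, hence is open. So there is $g\in\Gamma\cap\prod_pU(T_p)$. It remains to take $\Delta=\Gamma\cap\Omega$, where $\Omega$ is an open subgroup with $g\Omega\subset\prod_pU(T_p)$.
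\end{proof}

\section{Arithmetic groups}\label{S:AG}

In this section we prove the algebraic counterparts of Theorems \ref{T:2} and \ref{T:5}. For a semi-simple $\Q$-group $H$, let $\cR(H)$ be the set of isomorphism classes of the modules $X(S)_\Q$, where $S$ runs through the irreducible $\Q$-subtori of $H$. Equivalently, these are the irreducible constituents of $X(T)_\Q$ for the maximal $\Q$-tori $T$ of $H$. Let $\cR^+(H)\subset\cR(H)$ consist of the classes for which $S$ is $\Q$-anisotropic and $\R$-isotropic.

Below, $H_j=\Res_{K_j/\Q}(G_j)$, where $G_j$ is absolutely simple and adjoint, and $H_j(\R)$ is noncompact. We fix a finite set $V\ni\infty$ of places of $\Q$ outside of which all the $H_j$ are quasi-split, and $E$ denotes a finite Galois extension of $\Q$ that splits all the $H_j$.

\begin{thm}\label{T:AG1}
If no two of the pairs $(K_1,G_1),\dots,(K_r,G_r)$ are allied, then for some $i$ the set $\cR^+(H_i)\setminus\bigcup_{j\neq i}\cR(H_j)$ is infinite.
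\end{thm}

\begin{proof}
Choose $i$ for which the pair $\big(w(H_i),\sum_{v\in V}\rk_{\Q_v}H_i\big)$ is lexicographically maximal. Let $T\subset H_i$ be as in Proposition \ref{P:gen}(i), and put $\rho=X(T)_\Q\in\cR^+(H_i)$. Since we obtain infinitely many such $\rho$, it suffices to show that $\rho\in\cR(H_j)$ forces $(K_i,G_i)$ and $(K_j,G_j)$ to be allied.

So, let $\rho$ occur in $X(T')_\Q$ for a maximal $\Q$-torus $T'$ of $H_j$. The image of $\Ga_E$ in $W(H_j,T')$ maps onto $W(H_i,T)$. By the choice of $i$, we have $w(H_j)=w(H_i)$, and $T'$ is $E$-generic. Thus $X(T')_\Q$ is irreducible, hence isomorphic to $\rho$. For $v\in V$ this gives
$$\rk_{\Q_v}H_i=\rk_{\Q_v}T=\rk_{\Q_v}T'\leqslant\rk_{\Q_v}H_j,$$
and equality holds throughout, again by the choice of $i$.

Write $T=\Res_{K_i/\Q}(S)$ and $T'=\Res_{K_j/\Q}(S')$. The summands in \eqref{E:ind} are the minimal $\Ga_E$-submodules, so the isomorphism $X(T)_\Q\simeq X(T')_\Q$ matches them. Comparing the stabilizers of two matching summands, we identify $K_i$ and $K_j$ with one field $K$ and obtain an isomorphism of $\Ga_K$-modules
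$$\phi\colon X(S)_\Q\longrightarrow X(S')_\Q .$$
The $\Q_v$-rank of a restriction of scalars is the sum of the $K_u$-ranks over the places $u\mid v$. Hence $S$ and $S'$ contain maximal $K_u$-split tori of $G_i$ and $G_j$, of the same dimension, for all $u$ above $V$.

The map $\phi$ conjugates $W(G_i,S)$ onto $W(G_j,S')$, these groups being the images of $\Ga_E$. It is therefore a similitude, and it carries reflections to reflections, root lines to root lines, and chambers to chambers. So it induces an isomorphism of the Coxeter graphs.

We claim that for $u$ above $V$ this isomorphism matches the vertices that are distinguished over $K_u$. Indeed, take a chamber whose closure contains a cocharacter in general position of the maximal $K_u$-split subtorus of $S$. A simple root is then undistinguished exactly when it vanishes on that subtorus, i.e.\ lies in $\sum_\sigma(\sigma-1)X(S)_\Q$, where $\sigma$ runs through the decomposition group of $u$. All of this is preserved by $\phi$.

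Suppose first that $\phi$ respects the division into long and short roots, which is automatic in the simply laced case. Then a rational multiple of $\phi$ maps $\Phi(G_i,S)$ onto $\Phi(G_j,S')$. As the groups are adjoint, it defines a $K$-isomorphism $S\to S'$ that extends to a $\overline K$-isomorphism $\varphi\colon G_i\to G_j$. The automorphisms $\varphi^{-1}\circ\sigma(\varphi)$ are trivial on $S$, hence inner. The local indices agree above $V$ by the claim, and at the other places both groups are quasi-split. So the groups have the same local indices.

Otherwise $\phi$ interchanges long and short roots, and both groups are split outside $V$. If they are both of type $B_2$, $F_4$ or $G_2$, they have the same local indices, because for these types there are no outer automorphisms and the local rank determines the local index \cite{Ti}. There remains the case of types $B_n$ and $C_n$ with $n\geqslant3$. In the standard numbering, the distinguished vertices form a set $\{1,2,\dots,a\}$ in type $B_n$. In type $C_n$ they form either the whole diagram or a set $\{2,4,\dots,2a\}$. The two sets can agree only if both are full or both are empty, so the groups are twins.
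\end{proof}

To compare $\Q$-ranks, we use tori that are anisotropic over $\Q$ but split at all the bad places.

\begin{lemma}\label{L:rank}
Let $H$ be a semi-simple $\Q$-group that splits over $E$ and is quasi-split outside $V$. Let $S$ be an $E$-generic maximal torus of a $\Q$-split semi-simple group, and assume that $S$ splits over $\Q_v$ for all $v\in V$. If $S$ is isogenous to a $\Q$-subtorus $S'$ of $H$, then $\dim S\leqslant\rk_\Q H$.
\end{lemma}

\begin{proof}
Let $F$ be the splitting field of $S$. Both $\Ga_\Q$ and $\Ga_E$ act on $X(S)$ through the full Weyl group, so $\Ga_E$ and $\Ga_F$ generate $\Ga_\Q$. The conjugacy class in $H$ of a cocharacter $\mu$ of $S'$ is fixed by both subgroups. Hence its dominant representative $\mu^+$ is invariant under the $*$-action of $\Ga_\Q$.

Consider the $\Q$-variety of parabolic subgroups of the type defined by $\mu^+$. It has a $\Q_v$-point for $v\in V$, since $\mu$ is then defined over $\Q_v$, and for $v\notin V$, since $H$ is then quasi-split. The Hasse principle holds for such varieties (\cite{Ha}; cf.\ \cite[Proposition 7.2]{PR1}), so there is a $\Q$-point. Thus $\mu^+$ vanishes on the simple roots that are undistinguished over $\Q$.

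The $*$-invariant rational cocharacters with this property form a vector space of dimension $\rk_\Q H$. We have shown that the cocharacter lattice of $S'$ is covered by the finitely many translates of this space under the Weyl group, and the inequality follows.
\end{proof}

\begin{thm}\label{T:AG2}
If $\rk_\Q H_1>\rk_\Q H_2$ or $\rk_\R H_1>\rk_\R H_2$, then the set $\cR^+(H_1)\setminus\cR(H_2)$ is infinite.
\end{thm}

\begin{proof}
In the second case, the tori $T\subset H_1$ of Proposition \ref{P:gen}(i) satisfy $\rk_\R T>\rk_\R H_2$, so they are not isogenous to subtori of $H_2$.

In the first case, by \cite[Th\'eor\`eme 7.2]{BT}, the group $H_1$ contains a $\Q$-split subgroup $H'$ of rank $\rk_\Q H_1$ whose roots are the nonmultipliable relative roots of $H_1$. These form an irreducible system, so $H'$ is absolutely almost simple. Proposition \ref{P:gen}(i) gives $E$-generic maximal tori $S$ of $H'$ that split over $\Q_v$ for $v\in V$. Their modules lie in $\cR^+(H_1)$, but not in $\cR(H_2)$, by Lemma \ref{L:rank}.
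\end{proof}

\begin{remark}\label{R:question}
It is asked in \cite[\S5]{PR2} whether there exist number fields $K_1\subset K_2$, an isotropic $K_1$-group $G_1$ and an anisotropic $K_2$-group $G_2$ such that all the anisotropic $K_1$-tori of $G_1$ embed in $G_2$ over $K_2$. The answer is negative. Put $H=\Res_{K_2/\Q}(G_2)$, and take a torus $S\subset\mathrm{PGL}_2$ as in Lemma \ref{L:rank}. It is anisotropic over $K_1\subset E$. It embeds in $G_1$ over $K_1$, because $G_1$ contains $\mathrm{SL}_2$ or $\mathrm{PGL}_2$, and both contain all one-dimensional tori. A $K_2$-embedding in $G_2$ would give a $\Q$-embedding $S\hookrightarrow H$, contrary to the lemma.
\end{remark}

\section{Groups of types $A_n$, $D_{2n+1}$ and $E_6$}\label{S:ADE}

Our aim in this section is the following theorem. Its last assertion is essentially known (\cite{PR1}, \cite{Ga}), and the work lies in the three exceptional types.

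\begin{thm}\label{T:tori}
Let $G_1,G_2$ be absolutely simple adjoint groups over a number field $K$ that have the same local indices. Then for every maximal $K$-torus $T$ of $G_1$ there is a $\overline K$-isomorphism $G_1\to G_2$ whose restriction to $T$ is defined over $K$. If the type is not $A_n$, $D_{2n+1}$ $(n>1)$ or $E_6$, then $G_1\simeq G_2$ over $K$.
\end{thm}

We begin with a lemma on root systems. Let $Q\subset P$ be the root and weight lattices of a root system $\Phi$ with Weyl group $W$, and put $C=P/Q$ and $Y=P\otimes\Q$. For $D\subset\mathrm{Aut}(\Phi)$, let $I_D$ be the augmentation ideal of $\Z[D]$ and $Y_D=I_DY$. We write $Y_\sigma=(\sigma-1)Y$.

\begin{lemma}\label{L:lattice}
Let $\Phi$ be of type $A_n$, $D_{2n+1}$ $(n>1)$ or $E_6$. Let $\Theta$ be a subgroup of $\mathrm{Aut}(\Phi)$, and set
$$\Theta_0=\Theta\cap W,\qquad N=I_\Theta P+\sum_{\sigma\in\Theta}(Q\cap Y_\sigma).$$
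Let $c_1,\dots,c_s\in P\cap Y_{\Theta_0}$, and let $u_1,\dots,u_s$ be integers prime to $|C|$. If $\Theta=\Theta_0$, assume that $\sum(u_k-1)c_k\in Q$. Then there are integers $u_k'$ such that $u'_kc_k\equiv u_kc_k\pmod Q$ and
$$\delta:=\sum_k(u_k'-1)c_k\in N.$$
\end{lemma}

\begin{proof}
\emph{Types $A_n$ and $E_6$.} Put $Q'=\sum_{\sigma\in\Theta_0}(Q\cap Y_\sigma)\subset N$, and let $m$ be the index of $Q'$ in $Q\cap Y_{\Theta_0}$. We first show that $m=1$ in type $A_n$ and that $m$ is a power of $2$ in type $E_6$.

In type $A_n$, the lattice $Q\cap Y_{\Theta_0}$ consists of the vectors in $\Z^{n+1}$ whose coordinates sum to zero on each $\Theta_0$-orbit. It is generated by the vectors $\sigma e_a-e_a\in Q\cap Y_\sigma$, so $m=1$.

In type $E_6$ we use two standard facts \cite{Bou}. An element $\sigma\in W$ is a product of reflections in roots lying in $Y_\sigma$. If a subspace is spanned by roots, then its intersection with $Q$ is generated by roots, and these form a parabolic subsystem. It follows that the closed subsystem $\Psi=\Phi\cap Q'$ generates $Q'$, that $\Theta_0\subset W(\Psi)$, and that $\Psi$ has full rank in the parabolic subsystem $\overline\Psi=\Phi\cap Y_{\Theta_0}$, with $m=[\Z\overline\Psi:\Z\Psi]$.

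Now apply the classification of \cite{BdS}. If $\overline\Psi\neq\Phi$, its components are of types $A$ and $D$, and $m$ is a power of $2$. If $\overline\Psi=\Phi$, then $\Psi$ is of type $E_6$, $A_5+A_1$ or $3A_2$, with $m=1,2$ or $3$. In the last case $\Theta_0\subset S_3\times S_3\times S_3$ has no nonzero fixed vector, so each of its three projections has order divisible by $3$. Hence $\Theta_0\cap(\Z/3)^3$ maps onto each factor $\Z/3$. By counting, a finite group is not a union of three subgroups of index $3$. So some $\sigma\in\Theta_0$ rotates all three planes, giving $Y_\sigma=Y$ and $Q'=Q$. This contradicts $m=3$.

Since $u_k$ is odd when $|C|$ is even, we can therefore choose $u_k'\equiv u_k\pmod{|C|}$ with $u'_k\equiv1\pmod{2m}$. Then $\delta=2me$ with $e\in P\cap Y_{\Theta_0}$. If $\Theta=\Theta_0$, then $\delta\in Q$. As $m$ is prime to $|C|$, we get $2e\in Q\cap Y_{\Theta_0}$, and so $\delta\in Q'$. Otherwise pick $\tau\in\Theta\setminus W$. It acts on $C$ by $-1$ and preserves $Y_{\Theta_0}$, so $e+\tau e\in Q\cap Y_{\Theta_0}$, and
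$$\delta=m(e+\tau e)+m(1-\tau)e\in Q'+I_\Theta P\subset N.$$

\emph{Type $D_\ell$ with $\ell$ odd.} Here $Q\subset\Z^\ell$ consists of the vectors with even sum, $P=\Z^\ell+\Z\omega$ with $\omega=(\frac12,\dots,\frac12)$, and $C\simeq\Z/4$. The group $\mathrm{Aut}(\Phi)$ consists of all signed permutations. Take $u_k'=1$ if $c_k\in\Z^\ell$ or $u_k\equiv1\pmod 4$, and $u'_k=3$ otherwise. Then $\delta=y_1+\dots+y_t$, where each $y_k$ lies in $Y_\Theta$ and has odd integer coordinates.

Call an orbit $O$ of $\Theta$ on $\{1,\dots,\ell\}$ \emph{symmetric} if $-e_a\in\Theta e_a$ for $a\in O$. The group $\Z^\ell/I_\Theta\Z^\ell$ is a direct sum of cyclic groups indexed by the orbits. The summand for $O$ is generated by $e_a$ for any $a\in O$. It has order $2$ if $O$ is symmetric, and is infinite otherwise. The class of $y_k$ is torsion, since $y_k\in Y_\Theta$. Therefore
$$y_k\equiv y:=\sum_Oe_{a(O)}\pmod{I_\Theta\Z^\ell},$$
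where $O$ runs through the symmetric orbits of odd size and $a(O)\in O$ is arbitrary. Thus $\delta\equiv ty\pmod N$ and $2y\in N$. If $\Theta=\Theta_0$, then $\delta\in Q$. Each $y_k$ has odd coordinate sum, so $t$ is even and $\delta\in N$.

If $\Theta\neq\Theta_0$, we show that $y\in N$. Let $O$ be a symmetric orbit of odd size, and let $\Pi$ be a Sylow $2$-subgroup of $\Theta$. Then $\Pi$ fixes some index $a\in O$. It does not fix $e_a$, whose stabilizer in $\Theta$ has even index $2|O|$. Also $\Pi\not\subset W$, because $[\Theta:\Theta_0]=2$. A group is not a union of two proper subgroups, so there is $\sigma\in\Pi\setminus W$ with $\sigma e_a=-e_a$. The vector $z=(1-\sigma)\omega\in I_\Theta P$ is integral, and its coordinate sum is odd since $\sigma\notin W$. Both $z$ and $e_a$ lie in $Y_\sigma$, so $e_a-z\in Q\cap Y_\sigma$. Hence $e_a\in N$, as required.
\end{proof}

We now set up the proof of Theorem \ref{T:tori}. Let $G_0$ be the common quasi-split inner form, and let $\xi,\xi'\in H^1(K,G_0)$ be the classes of $G_1,G_2$, chosen compatibly with $\varphi$. By Steinberg's theorem (\cite[Corollary 2.2]{Ko1}, \cite[Proposition 6.19]{PlR}), we can embed $T$ in $G_0$ over $K$ so that the pair $(G_1,T)$ is the twist of $(G_0,T)$ by a cocycle with values in $T$. In particular, $\xi$ comes from a class $t\in H^1(K,T)$. It suffices to show that $\xi'$ also comes from $H^1(K,T)$, for then $G_2$ is a twist of $G_0$ that leaves $T$ unchanged.

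Let $P$ be the cocharacter lattice of $T$ and $Q$ the coroot lattice, and define $C$ and $Y$ as above. Let $\Theta$ be the Galois group of the splitting field of $T$, and let $\Theta_v$ be the decomposition group of a chosen extension of a place $v$. We denote coinvariants by $C_\Theta$ and $C_{\Theta_v}$. The following facts will be used.

\begin{itemize}
\item[(A)] (Tate--Nakayama, \cite{Ta}.) We have $H^1(K_v,T)\simeq(P\cap Y_{\Theta_v})/I_{\Theta_v}P$. A family of local classes represented by elements $c_v$, almost all zero, comes from $H^1(K,T)$ if and only if $\sum c_v\in I_\Theta P$.
\item[(B)] (Kneser, Kottwitz, \cite[\S\S1--2]{Ko2}.) There are invariant maps $H^1(K_v,G_0)\to C_{\Theta_v}$, compatible with (A) and with $P\to C$, which are bijective for nonarchimedean $v$. The invariants of a global class have sum zero in $C_\Theta$.
\item[(C)] (\cite[Theorem 6.22]{PlR}.) The map $H^1(K,G_0)\to\prod_vH^1(K_v,G_0)$ is injective.
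\end{itemize}

Let $\beta_v,\beta_v'\in C_{\Theta_v}$ be the invariants of $\xi,\xi'$.

\begin{lemma}\label{L:local}
If $v$ is archimedean, then $\xi_v=\xi_v'$. If $v$ is nonarchimedean, then $\beta_v$ and $\beta_v'$ generate the same subgroup.
\end{lemma}

\begin{proof}
Let $v$ be real, and let $J_0$ be the standard Levi subgroup of $G_0$ corresponding to the common set of undistinguished vertices. The classes $\xi_v,\xi'_v$ come from classes $\eta,\eta'\in H^1(\R,J_0)$, and the twists of $J_0/Z(J_0)$ by both are anisotropic. All compact real forms of a complex adjoint group are conjugate by inner automorphisms, so $\eta$ and $\eta'$ have the same image in $H^1(\R,J_0/Z(J_0))$. Since $G_0$ is adjoint, $Z(J_0)$ is a torus whose character group has a basis permuted by the Galois group. Thus $H^1(\R,Z(J_0))=1$, and $\eta=\eta'$.

Let $v$ be nonarchimedean. The invariant is zero exactly when the form is quasi-split, which settles the case $|C_{\Theta_v}|\leqslant3$. In the remaining cases $G_0$ is $K_v$-split of type $A_\ell$ or $D_\ell$, and we use the tables in \cite{Ti}. In type $A_\ell$ the group $C$ is cyclic, and the order of the invariant is the number $d$ for which the distinguished vertices are $d,2d,\dots$. In type $D_\ell$, one nonzero invariant gives the orthogonal group of Witt index $\ell-2$, and the other two give quaternionic forms, whose indices are different from its index. For odd $\ell$ these two invariants are inverse to each other. For even $\ell$ their indices differ: exactly one of the last two vertices is distinguished, and the diagram automorphism exchanges the two cases.
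\end{proof}

\begin{proof}[Proof of Theorem \ref{T:tori}]
Let $\Sigma$ be the finite set of places where $\xi_v\neq\xi'_v$. If it is empty, then $\xi=\xi'$ by (C). By Lemma \ref{L:local}, each $v\in\Sigma$ is nonarchimedean, the order of $\beta_v$ is greater than $2$, and $\beta_v'=u_v\beta_v$ with $u_v$ prime to $|C|$. This is possible only for the types in Lemma \ref{L:lattice}, and only if $\Theta_v\subset W$, since otherwise $|C_{\Theta_v}|\leqslant2$. The last assertion of the theorem follows, and we may assume that the type is one of these.

By Chebotarev's theorem, we can choose distinct nonarchimedean places $v_\sigma\notin\Sigma$ for $\sigma\in\Theta$, and extensions of them, so that $\Theta_{v_\sigma}=\langle\sigma\rangle$. Represent the localizations of $t$ by elements $c_v\in P\cap Y_{\Theta_v}$, so that $\sum c_v\in I_\Theta P$. If $\Theta\subset W$, then $C_\Theta=C$, and (B) gives $\sum_{v\in\Sigma}(u_v-1)c_v\in Q$. So Lemma \ref{L:lattice} applies in all cases. It provides integers $u_v'$ and elements $q_\sigma\in Q\cap Y_\sigma$ with $u_v'c_v\equiv u_vc_v\pmod Q$ and
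$$\sum_{v\in\Sigma}(u'_v-1)c_v-\sum_{\sigma\in\Theta}q_\sigma\in I_\Theta P.$$
Put $c_v'=u_v'c_v$ for $v\in\Sigma$, put $c_{v_\sigma}'=c_{v_\sigma}-q_\sigma$, and put $c_v'=c_v$ at all other places. Then $\sum c_v'\in I_\Theta P$, so by (A) this family comes from some $t'\in H^1(K,T)$.

The image of $t'$ in $H^1(K,G_0)$ has invariant $\beta'_v$ at each nonarchimedean place. At each archimedean place it equals $\xi_v=\xi_v'$. By (B) and (C), this image is $\xi'$.
\end{proof}

For twins, the analogous statement is already known.

\begin{thm}[{\cite{GR}; see \cite[\S8]{PR2}}]\label{T:twins}
Let $G_1,G_2$ be twins of types $B_n$, $C_n$. Every maximal $K$-torus of either group belongs to a pair $T_1\subset G_1$, $T_2\subset G_2$ with a Galois-equivariant identification $X(T_1)_\Q=X(T_2)_\Q$ under which, in a suitable basis, the root systems are $\{\pm e_a,\ \pm e_a\pm e_b\}$ and $\{\pm2e_a,\ \pm e_a\pm e_b\}$.
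\end{thm}

\section{Fields generated by the lengths}\label{S:F}

We now pass from tori to geodesics. For a semi-simple element $\gamma\in\mathbf G(\R)$ lying in a maximal torus $T$, put
\begin{equation}\label{E:length}
\lambda(\gamma)^2=\sum_{\alpha\in\Phi(\mathbf G,T)}(\log|\alpha(\gamma)|)^2,\qquad\lambda(\gamma)\geqslant0 .
\end{equation}
By \cite[Proposition 8.5]{PR1}, the set $\Q\cdot L(M)$ consists of the rational multiples of the numbers $\lambda(\gamma)$ for semi-simple $\gamma\in\Gamma$, and $\lambda(\gamma)>0$ for $\gamma\ne1$. If $M$ is arithmetic, we may instead let $\gamma$ run through the semi-simple elements of $H(\Z)$ and sum over the roots of $H$, as the compact factors contribute nothing. All character values of such a $\gamma$ are algebraic units. If $\mathbf G$ has real rank one, the restricted roots are integral multiples of one of them, and therefore
\begin{equation}\label{E:rankone}
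\lambda(\gamma)=\kappa_{\mathbf G}\log|\alpha(\gamma)|
\end{equation}
for a suitable root $\alpha$, where the algebraic number $\kappa_{\mathbf G}>0$ depends only on $\mathbf G$.

\begin{proof}[Proof of Theorem \ref{T:1}(2)]
Let $\kappa=1$ if the local indices are the same, and $\kappa^2=(2n+2)/(2n-1)$ for twins. In Theorem \ref{T:twins}, the sums of the squares of the roots are $(4n-2)\sum e_a^2$ and $(4n+4)\sum e_a^2$. So Theorems \ref{T:tori} and \ref{T:twins} give the following, after restriction of scalars. For every maximal $\Q$-torus $T_1\subset H_1$ there are a maximal $\Q$-torus $T_2\subset H_2$, a $\Q$-isogeny $\pi\colon T_1\to T_2$ and an integer $m>0$ such that $\lambda(\pi(\gamma))=m\kappa\lambda(\gamma)$ for $\gamma\in T_1(\R)$.

If $\gamma\in T_1\cap H_1(\Z)$, then a power of $\pi(\gamma)$ lies in $H_2(\Z)$. Hence $\kappa\cdot\Q\cdot L(M_1)\subset\Q\cdot L(M_2)$, and the reverse inclusion is obtained in the same way. If $G_1\simeq G_2$ over $K$, then $H_1\simeq H_2$ over $\Q$, and the spaces are commensurable.
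\end{proof}

Let $\cU=\Qb^\times\otimes\Q$, written additively. It is a semi-simple $\Ga_\Q$-module, hence the direct sum of its isotypic components $\cU_\rho$. A superscript $\pm$ will denote the $\pm1$-eigenspace of complex conjugation. Let $\cL\subset\R$ be the $\Q$-vector space of logarithms of positive algebraic numbers, and let $\Log\colon\cU\to\cL$ be induced by $u\mapsto\log|u|$. This map kills $\cU^-$ and is bijective on $\cU^+$. Consequently
\begin{equation}\label{E:sum}
\cL=\bigoplus_\rho\cL_\rho,\qquad\text{where }\ \cL_\rho=\Log\,\cU_\rho .
\end{equation}
If $T$ is a $\Q$-torus and $\gamma\in T(\Q)$, then evaluation at $\gamma$ is an equivariant map $X(T)_\Q\to\cU$. So the numbers $\log|\chi(\gamma)|$ lie in the sum of the $\cL_\rho$ over the constituents $\rho$ of $X(T)_\Q$.

Schanuel's conjecture predicts that the field $\Q(z_1,\dots,z_n,e^{z_1},\dots,e^{z_n})$ has transcendence degree at least $n$ whenever $z_1,\dots,z_n\in\C$ are linearly independent over $\Q$. Except for one case in \S\ref{S:NA}, we need only the following consequence:
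\begin{equation}\label{E:WS}
\text{\emph{the natural map $\Sym(\cL)\to\R$ is injective.}}
\end{equation}

\begin{prop}[S]\label{P:trans}
Let $M_1,\dots,M_r$ be arithmetic spaces such that the set $\cR^+(H_1)\setminus\bigcup_{j>1}\cR(H_j)$ is infinite. Then $\cF_1\cdots\cF_r$ has infinite transcendence degree over $\cF_2\cdots\cF_r$.
\end{prop}

\begin{proof}
Let $\rho_k=X(S_k)_\Q$, $k\geqslant1$, be distinct members of this set, with $S_k\subset H_1$. By Dirichlet's theorem for tori \cite[Theorem 5.12]{PlR}, the group $S_k\cap H_1(\Z)$ has rank $\rk_\R S_k-\rk_\Q S_k>0$. Pick an element $\gamma_k$ of infinite order in it. By \eqref{E:length}, $\lambda(\gamma_k)^2$ is a nonzero element of $\Sym^2\cL_{\rho_k}$.

On the other hand, $\cF_2\cdots\cF_r$ consists of elements algebraic over the field generated by the $\cL_\rho$ with $\rho\in\bigcup_{j>1}\cR(H_j)$. By \eqref{E:sum} and \eqref{E:WS}, the $\lambda(\gamma_k)^2$ are nonconstant polynomials in pairwise disjoint sets of independent variables over that field. So they are algebraically independent over it.
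\end{proof}

Combining the proposition with Theorems \ref{T:AG1} and \ref{T:AG2}, we obtain Theorems \ref{T:2} and \ref{T:5}. For the last assertion of Theorem \ref{T:5}, recall that $M_i$ is compact if and only if $\rk_\Q H_i=0$.

In rank one, we can replace \eqref{E:WS} by the six exponentials theorem \cite[Ch.~12]{Ba}, in the following form: \emph{if $a\in\R$ and $t_1,t_2,t_3\in\cL$ are linearly independent over $\Q$ with $at_1,at_2,at_3\in\cL$, then $a\in\Q$.}

\begin{proof}[Proof of Theorem \ref{T:6}]
Twins give spaces of rank at least $3$. So if the spaces are not length-commensurable, they are not allied, by Theorem \ref{T:1}(2). By Theorem \ref{T:AG1}, we may assume that $\cR^+(H_1)\setminus\cR(H_2)$ is infinite. Take $\rho_k$ and $\gamma_k$ as in the preceding proof. By \eqref{E:rankone}, we have $\lambda(\gamma_k)=\kappa_1t_k$ with $0\neq t_k\in\cL_{\rho_k}$, and
$$L(M_2)\subset\kappa_2\cL',\qquad\text{where }\ \cL'=\bigoplus_{\rho\in\cR(H_2)}\cL_\rho$$
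and $\kappa_1,\kappa_2$ are constants. If $(N_1)$ fails, there is $a\in\R$ such that $t_k\in a\cL'$ for three values of $k$. The three numbers $t_k/a\in\cL'$ are linearly independent, so $a\in\Q$. Then $t_k\in\cL'$, which contradicts \eqref{E:sum}.
\end{proof}

\section{Nonarithmetic lattices}\label{S:NA}

In this section we prove Theorem \ref{T:3}, assuming Schanuel's conjecture. The idea is that a nonarithmetic lattice is unbounded at a second place, and that its lengths are then moved by derivations that kill all arithmetic lengths.

Let $\Omega$ be the algebraic closure of $\Q(\cL)$ in $\C$, so that $\Far\subset\Omega$. By \eqref{E:WS}, every linear endomorphism of $\cL$ extends uniquely to a derivation of $\Omega$. Let $\cU^0\subset\cU$ be the submodule spanned by the algebraic units.

\begin{lemma}\label{L:der}
Let $\rho$ be an absolutely irreducible rational representation of $\Ga_\Q$ with finite image. Let $f\colon\rho\to\cU$ be a nonzero equivariant map, let $0\neq x\in\rho^+$, and put $t=\Log f(x)$. Assume that $f(\rho)\not\subset\cU^0$ or that $\dim\rho^+\geqslant2$. Then there is a derivation $D$ of $\Omega$ with $Dt\neq0$ that vanishes on $\Far$ and on $\cL_{\rho'}$ for all $\rho'\not\simeq\rho$.
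\end{lemma}

\begin{proof}
In the first case $f$ is injective and $f(\rho)\cap\cU^0=0$. So $t$ does not belong to $\Log\cU^0+\sum_{\rho'\not\simeq\rho}\cL_{\rho'}$. Take an endomorphism $D$ of $\cL$ that kills this subspace but not $t$. The squares of arithmetic lengths are polynomials in elements of $\Log\cU^0$, so $D$ vanishes on $\Far$.

In the second case, let $B$ be an invariant positive definite form on $\rho$. Choose a $B$-skew-symmetric endomorphism $J$ of $\rho^+$ with $Jx\neq0$. With $Z=\Hom_{\Ga_\Q}(\rho,\cU)$, we have $\cU_\rho=Z\otimes\rho$ and $\cL_\rho=Z\otimes\rho^+$. Let $D$ be $1\otimes J$ on $\cL_\rho$ and zero on the other summands of \eqref{E:sum}. Then $Dt=f\otimes Jx\neq0$.

For an arithmetic space, $\lambda(\gamma)^2$ is the image under $\Sym^2(\Log)$ of the Galois-invariant tensor $\sum_\alpha\alpha(\gamma)\cdot\alpha(\gamma)\in\Sym^2\cU$. Since $\rho$ is self-dual, an invariant tensor has no component in $\cU_\rho\otimes\cU_{\rho'}$ for $\rho'\not\simeq\rho$. Since $\rho$ is absolutely irreducible, its component in $\Sym^2\cU_\rho$ is a linear combination of tensors
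$$\sum_a B(e_a,e_a)^{-1}(f_1\otimes e_a)(f_2\otimes e_a),\qquad f_1,f_2\in Z,$$
where $\{e_a\}$ is an orthogonal basis adapted to $\rho=\rho^+\oplus\rho^-$. Applying $\Log$ leaves only the terms with $e_a\in\rho^+$, and their sum is killed by $D$ because $J$ is skew-symmetric. So $D\lambda(\gamma)^2=0$, and $D$ vanishes on $\Far$.
\end{proof}

We will also use the following consequence of Burnside's theorem. If $\Delta\subset\mathrm{GL}_n(F)$ is absolutely irreducible and $g\in\mathrm{GL}_n(F)$, choose $\delta_k\in\Delta$ such that the $g\delta_k$ form a basis of $M_n(F)$. Let $\{x_k\}$ be the dual basis for the trace form. Then
\begin{equation}\label{E:Burn}
\delta=\sum_k\tr(g\delta_k\delta)\,x_k\qquad\text{for all }\delta\in\Delta .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:3}]
The lattice $\Gamma$ is finitely generated and Zariski-dense. By Margulis's arithmeticity theorem \cite[Ch.~IX]{Ma}, $\mathbf G$ has real rank one. So $\mathbf G=\Res_{F/\R}(G')$, where $F=\R$ or $\C$ and $G'$ is absolutely simple. Let $K\subset F$ be the field generated by the traces $\tr\Ad_{G'}\gamma$, $\gamma\in\Gamma$. By rigidity, it is a number field unless $M$ is a surface (see \cite[Theorem 7.67]{Rag} and \cite[Theorem 3.1.2]{MR}).

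\emph{Case 1: $K$ is a number field.} By \cite{Vi}, the group $G'$ has a $K$-form $G$ with $\Gamma\subset G(K)$. Zariski density in $\mathbf G$ shows that $F=K_{v_0}$ for a place $v_0$. Moreover, $\Gamma$ is Zariski-dense in $H=\Res_{K/\Q}(G)$. Otherwise, by Goursat's lemma, its projections to two simple factors would differ by an isomorphism, and two distinct embeddings of $K$ would agree on all the traces.

Suppose that $\Gamma$ is bounded in $G(K_v)$ for all $v\neq v_0$. Then $G(K_v)$ is compact for archimedean $v\neq v_0$, and $\Gamma\cap H(\Z)$ has finite index in $\Gamma$. Being a lattice, it also has finite index in $H(\Z)$, so $M$ is arithmetic. Hence $\Gamma$ is unbounded in $G(K_v)$ for some $v\neq v_0$.

Take a coset $g\Delta$ as in Proposition \ref{P:gen}(ii). By \eqref{E:Burn}, the function $|\tr\Ad_G|_v$ is unbounded on it. So it contains an element $\gamma$ such that $\Ad_G\gamma$ has an eigenvalue of $v$-adic absolute value $>1$. Let $T=Z_H(\gamma)^\circ$ and $\rho=X(T)_\Q$, and let $f\colon\rho\to\cU$ be evaluation at $\gamma$. If $v$ is nonarchimedean, then $f(\rho)\not\subset\cU^0$. If $v$ is archimedean, then the factors of $T$ at $v_0$ and at $v$ are both $\R$-isotropic, so $\dim\rho^+=\rk_\R T\geqslant2$. By \eqref{E:rankone}, the length $\lambda(\gamma)$ in $M$ equals $\kappa_{\mathbf G}t$, where $t=\Log f\big((\alpha+\bar\alpha)/2\big)\neq0$ for some root $\alpha$. Thus Lemma \ref{L:der} applies to $t$.

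Enlarging $E$ repeatedly, we obtain pairwise nonisomorphic modules $\rho_k$, numbers $t_k\in\cL_{\rho_k}$ algebraic over $\cF(M)$, and derivations $D_k$ vanishing on $\Far$, such that $D_kt_l\neq0$ exactly when $k=l$. It follows that the $t_k$ are algebraically independent over $\Far$.

\emph{Case 2: $M$ is a surface and some trace is transcendental.} We may replace $\Gamma$ by the preimage in $\mathrm{SL}_2(\R)$ of its orientation-preserving subgroup. Its matrix entries generate a finitely generated ring $R$, whose fraction field $K'$ has finite transcendence degree $d$.

Let $E\supset K'$ be any finitely generated subfield of $\R$. There is an embedding $E\hookrightarrow\Q_p$ that maps $R$ into $\Z_p$ \cite[Proposition 1]{PR0}. By Lemma \ref{L:open}, as in the proof of Proposition \ref{P:gen}(ii), some coset $g\Delta$ of a finite-index subgroup consists of regular elements of nonsplit $\Q_p$-tori. The eigenvalues of these elements are not in $E$. If all their traces were algebraic, then by \eqref{E:Burn} the group $\Delta$ would span a finite-dimensional $\Qb$-vector space. All eigenvalues of $\Delta$, and hence of $\Gamma$, would then be algebraic. So $g\Delta$ contains an element with a transcendental eigenvalue $\mu\notin E$. It is hyperbolic, since the lattice is torsion-free.

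Construct $\mu_1,\mu_2,\dots$ in this way, using $E=K'(\mu_1,\dots,\mu_{k-1})$ for $\mu_k$. Suppose that $\mu_1^{n_1}\cdots\mu_k^{n_k}$ is algebraic. Applying the automorphism of $E(\mu_k)/E$ that inverts $\mu_k$, we find that $\mu_k^{2n_k}$ is algebraic, so $n_k=0$. Hence the numbers $z_k=\log|\mu_k|$ are linearly independent modulo $\cL$.

Let $y_1,\dots,y_s\in\cL$ be linearly independent. The exponentials of the $y_l$ and the $z_k$ are algebraic over $K'$. So Schanuel's conjecture shows that $\Q(y_1,\dots,y_s,z_1,\dots,z_m)$ has transcendence degree at least $s+m-d$. Therefore $\Omega(z_1,\dots,z_m)$ has transcendence degree at least $m-d$ over $\Omega\supset\Far$. Since the $z_k$ are algebraic over $\cF(M)$, the theorem follows.
\end{proof}

Theorem \ref{T:1}(1) now follows from Theorem \ref{T:2} if both spaces are arithmetic, and from Theorem \ref{T:3} if only one is. In Corollary \ref{C:1}, twins cannot occur, and Lemma \ref{L:local} gives $H_1\simeq H_2$ over $\R$, whence $d_1=d_2=:d$. The type is $A_1$ for $d=2,3$, it is $B_{d/2}$ for larger even $d$, and it is $D_{(d+1)/2}$ for larger odd $d$. So it is exceptional only if $d\equiv1\pmod4$, and the corollary follows from Theorem \ref{T:1}.

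\section{A family of punctured spheres}\label{S:Sph}

It remains to prove Theorem \ref{T:4}; no conjecture is used here. Rescaling all the metrics by one factor does not affect the statement, so we use curvature $-1$. A hyperbolic element $\gamma$ with eigenvalues $\pm\mu^{\pm1}$, $\mu>1$, then has length $\ell(\gamma)=2\log\mu$.

For $j\geqslant1$ put $b=5^j$, and let $\mathcal Q$ be the ideal quadrilateral with vertices $\infty,-1,0,b$ in the upper half-plane. The reflections in its four consecutive sides are the maps $z\mapsto r_k(\bar z)$, where
$$r_1=\begin{pmatrix}-1&-2\\0&1\end{pmatrix},\quad r_2=\begin{pmatrix}-1&0\\2&1\end{pmatrix},\quad r_3=\begin{pmatrix}1&0\\2/b&-1\end{pmatrix},\quad r_4=\begin{pmatrix}-1&2b\\0&1\end{pmatrix}.$$
Let $\Gamma_j\subset\mathrm{SL}_2(\Z[1/5])$ be the determinant-one subgroup of $\langle\pm r_1,\dots,\pm r_4\rangle$. The quotient $M_j$ is the double of $\mathcal Q$, a four-punctured sphere. It is not arithmetic, since $\tr(r_1r_3)=-2-4/b$ is not an algebraic integer.

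For a real quadratic field $F\subset\R$, let $U_F$ be the group of positive units of norm one in $\cO_F[1/5]$, and put
$$\Lambda=\Q\log5+\sum_F\Q\log U_F .$$

\begin{prop}\label{P:span}
For every $j$, the $\Q$-span of $L(M_j)$ is $\Lambda$.
\end{prop}

The use of two parabolic elements to reach all quadratic fields is known from examples of thin subgroups weakly commensurable to $\mathrm{SL}_2(\Z)$ (cf.\ \cite{Ra}). We combine it with the iteration from the proof of Shimizu's lemma in order to reach the denominators as well.

\begin{proof}
Denote the span by $\Lambda_j$. All traces lie in $\Z[1/5]$, so $\Lambda_j\subset\Lambda$. We have
$$u:=r_4r_1=\begin{pmatrix}1&2b+2\\0&1\end{pmatrix},\qquad v_0:=-r_3r_2=\begin{pmatrix}1&0\\2+2/b&1\end{pmatrix}.$$
The matrix $r_3u^{(b-1)/4}$ has determinant $-1$ and trace $b-1/b$. Its square lies in $\Gamma_j$ and has eigenvalue $b^2$, so $\log5\in\Lambda_j$.

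Put $a=4(b+1)^2$ and $\tau=a/b$. After conjugation by a diagonal matrix, $u$ has upper right entry $1$ and $v_0$ has lower left entry $\tau$. Define $v_{s+1}=v_su^{-1}v_s^{-1}$. Each step squares the lower left entry, so $v_s$ has trace $2$ and lower left entry $\tau^{2^s}$. Hence $\tr(v_su^n)=2+n\tau^{2^s}$, and
\begin{equation}\label{E:traces}
\text{every number in }2+\tau^N\Z\text{ is a trace of }\Gamma_j\text{ when }N\text{ is a power of }2 .
\end{equation}

Fix $F$, a unit $\varepsilon>1$ of norm one in $\cO_F$, and $\eta\in U_F$. As $a$ is prime to $5$, the group $U_F$ embeds in the group of norm-one elements of $\prod_{q\mid a}\cO_F\otimes\Z_q$. This compact group has an open subgroup isomorphic to $\prod_{q\mid a}\Z_q$, and some power of $\varepsilon$ lies in it with all coordinates nonzero. So the closure of $\langle\varepsilon\rangle$ is open. Replacing $\eta$ by a power, we may assume that it lies in this closure.

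Choose a power $N$ of $2$ with $b^N\eta\in\cO_F$. There are infinitely many $m\in\Z$ with $\eta\varepsilon^m\equiv1\pmod{a^N}$, and for them
$$\mathrm{Tr}_{F/\Q}(\eta\varepsilon^m)-2\in a^N\Z[1/5]\cap b^{-N}\Z=\tau^N\Z .$$
By \eqref{E:traces}, $\eta\varepsilon^m$ is an eigenvalue of an element of $\Gamma_j$, so $\log\eta+m\log\varepsilon\in\Lambda_j$. Using two values of $m$, we obtain $\log\eta\in\Lambda_j$.
\end{proof}

Thus all the fields $\cF(M_j)$ are equal to $\Q(\Lambda)$. To tell the surfaces apart, define the \emph{slope} of a hyperbolic element by
$$s(\gamma)=\frac{\log\max(1,|\tr\gamma|_5)}{\ell(\gamma)} .$$
The numerator is the logarithm of the largest $5$-adic absolute value of an eigenvalue. So $s(\gamma^n)=s(\gamma)$ for $n\geqslant1$, and $s(\gamma)$ depends only on the line $\Q\cdot\ell(\gamma)$. In particular, length-commensurable surfaces have the same slopes. Let $d_j$ be the distance between the first and third sides of $\mathcal Q$. Then $\ell(r_1r_3)=2d_j$, so $\cosh d_j=1+2/b$.

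\begin{prop}\label{P:slope}
The largest slope in $\Gamma_j$ is $(\log b)/(2d_j)$.
\end{prop}

\begin{proof}
This value is the slope of $r_1r_3$. For the upper bound, note that the matrices in $A=\langle r_1,r_2,r_4\rangle$ are integral. Those in $B=\langle r_2,r_3,r_4\rangle$ become integral after conjugation by $\mathrm{diag}(b,1)^{-1}$. So they have integral traces, and their entries have $5$-adic absolute value at most $b$.

Let $\gamma$ be hyperbolic. The walls of the tiling by $\mathcal Q$ that its axis crosses in one period spell a cyclic word in the $r_k$, which represents a conjugate of $\pm\gamma$. Delete the letters $r_2$ and $r_4$, and let $2k$ be the number of changes of letter in the remaining cyclic word. If $k=0$, the word lies in $A$ or in $B$, and $s(\gamma)=0$. Otherwise it can be written as $x_1y_1\cdots x_ky_k$ with $x_l\in A$ and $y_l\in B$, so $|\tr\gamma|_5\leqslant b^k$. Folded into $\mathcal Q$, one period of the axis is a closed path that travels between the first and third sides $2k$ times. Hence $\ell(\gamma)\geqslant2kd_j$, and the bound follows.
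\end{proof}

\begin{proof}[Proof of Theorem \ref{T:4}]
Suppose that $\Q\cdot L(M_j)=\kappa\cdot\Q\cdot L(M_k)$. Then $\kappa\Lambda=\Lambda$ by Proposition \ref{P:span}, and $\kappa\in\Q$ by the six exponentials theorem. So $M_j$ and $M_k$ are length-commensurable and have the same largest slope. As $j$ grows, $b$ increases and $d_j$ decreases, so Proposition \ref{P:slope} gives $j=k$.
\end{proof}

\end{document}
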